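\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle_h}
\begin{document}
\title{\bf Inhomogeneous Nonlinear Yang-Mills AdS Black Branes and a Color Conductivity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DC conductivity of the color currents that do not commute with the chemical potential is calculated for inhomogeneous AdS$_4$ black branes in nonlinear Yang-Mills theory. An exact formula is derived for any compact gauge group and any positive periodic chemical potential in the Cartan subalgebra, with full backreaction, up to the $p$-wave instability. For striped branes of any amplitude we prove $\sigma_{xx}\sigma_{yy}>1$ in the exponential, Born-Infeld, logarithmic and ordinary Yang-Mills theories. For the homogeneous exponential brane these conductivities, previously reported to vanish, exceed one and diverge at the instability. The complex conductivity that governs color diffusion obeys a reversed bound at every nonzero density.
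\end{abstract}

%--------------------------------------------------------------------------
\section{Introduction}\label{intro}

In a non-abelian gauge theory such as quantum chromodynamics, the gauge bosons carry charge. A color electric field therefore acts on its own fluctuations, and color transport differs from the transport of an abelian charge. Strong-field corrections are often modeled by replacing the Yang-Mills invariant $\mathcal F=F^a_{\mu\nu}F^{a\,\mu\nu}$ with a nonlinear function \cite{Born,Hendi},
\begin{equation}\label{models}
L(\mathcal F)=\begin{cases}
4q^2\big(1-\sqrt{1+\mathcal F/2q^2}\,\big) & \text{Born-Infeld},\\
q^2\big(e^{-\mathcal F/q^2}-1\big) & \text{exponential},\\
-8q^2\ln\big(1+\mathcal F/8q^2\big) & \text{logarithmic}.
\end{cases}
\end{equation}
Ordinary Yang-Mills theory is the limit $q\to\infty$. Transport depends on the Lagrangian through $Z=-dL/d\mathcal F$. An electric field has $\mathcal F\le0$, so $Z\ge1$ in all four theories.

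The AdS/CFT duality \cite{Maldacena,GKP,Witten} relates a black brane of such a theory to a strongly coupled fluid. Its color conductivity follows from the retarded current correlator by the Kubo formula,
\begin{equation}\label{kubo}
\sigma^{(ab)}_{ij}=-\lim_{\omega\to0}\frac1\omega\,\Im G^{(ab)}_{ij}(\omega).
\end{equation}
This is the regular dissipative part of the response, and it excludes the pole due to $G(0)$. We normalize it to one on the neutral brane.

For an abelian current, Donos and Gauntlett reduced the conductivity of an inhomogeneous brane to equations on the horizon \cite{DG1,DG2}. Grozdanov, Lucas, Sachdev and Schalm used these equations to prove $\sigma\ge1$ for isotropically disordered Einstein-Maxwell branes \cite{GLSS}. Related bounds hold for probe branes \cite{ILN}, while other couplings can violate the bound \cite{BP}.

Sadeghi and Rahmani \cite{SR} studied this question for the homogeneous $SU(2)$ brane of the exponential theory, charged along the third color. They obtained $\eta/s=1/4\pi$, a Lambert-function expression for $\sigma^{(33)}$ on a fixed metric, and $\sigma^{(11)}=\sigma^{(22)}=0$. The same vanishing was reported for a rational Lagrangian \cite{Sadeghi24}, and the method has since been applied to non-minimal couplings \cite{Sadeghi26}. The colors $1$ and $2$, which we call charged, are the ones that feel the non-abelian interaction.

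The closest results on the charged currents concern homogeneous branes in ordinary Yang-Mills theory. Herzog, Huang and Vaz \cite{HHV} computed the DC conductivity of a mixture of charged and neutral colors, numerically in AdS$_4$ and analytically in a solvable AdS$_5$ case. Charged diffusion has been derived for small isospin chemical potential \cite{EKR,Apostolidis}. The recent work \cite{Apostolidis} covers the near-extremal regime and also computes the full correlators numerically. We know of no formula or bound for the charged currents of an inhomogeneous brane. The abelian argument does not apply to them, because their flux is not conserved between the horizon and the boundary.

In this paper we obtain such a formula, Eq.~(\ref{main}), for arbitrary periodic dependence on both spatial coordinates. It holds whenever the chemical potential felt by the charged current is positive and the gauge coupling is below the $p$-wave threshold. For dependence on one coordinate we deduce the bound
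\begin{equation}
\sqrt{\sigma^{(11)}_{xx}\sigma^{(11)}_{yy}}>\min_{\rm horizon}Z\ge1 .
\end{equation}
There is no expansion in the density, the lattice strength or the nonlinearity. We then return to the brane of \cite{SR}, correct its conductivities, and calculate and bound its color diffusion constant at arbitrary density.

%--------------------------------------------------------------------------
\section{Nonlinear Yang-Mills AdS Black Branes}\label{sec2}

For a compact gauge group with coupling $g>0$, the action is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-\det g_{\mu\nu}}\,\big[R-2\Lambda+L(\mathcal F)\big],\qquad \Lambda=-\frac3{l^2},
\end{equation}
where $F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+gf^{abc}A^b_\mu A^c_\nu$. The components $A^a_\mu$ are real, and the sign of $L$ is fixed by $L\to-\mathcal F$ for weak fields. The field equations are
\begin{equation}\label{eom}
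R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=\tfrac12Lg_{\mu\nu}+2ZF^a_{\mu\gamma}F^a_\nu{}^{\gamma},\qquad
\mathcal D_\mu(ZF^{\mu\nu})=0 .
\end{equation}
We consider static solutions with $A=A_t\,dt$ in the Cartan subalgebra. They do not depend on $g$. As in \cite{SR}, $A_t$ vanishes on the horizon and equals the chemical potential $\mu$ on the boundary.

The homogeneous $SU(2)$ solution is
\begin{equation}\label{hom}
ds^2=-f\,dt^2+\frac{dr^2}f+\frac{r^2}{l^2}(dx^2+dy^2),\qquad A^3_t=h(r),
\end{equation}
with
\begin{equation}\label{homeq}
Zh'=\frac Q{r^2},\qquad (rf)'=r^2\Big(\frac3{l^2}+\frac L2-2Zh'^2\Big),\qquad T=\frac{f'(r_h)}{4\pi}.
\end{equation}
We take $Q>0$ and $T>0$. In the exponential theory these equations are solved by the Lambert function \cite{Hendi,SR},
\begin{equation}\label{lambert}
h'=\frac q2\sqrt w,\qquad Z=e^{w/2},\qquad we^w=\frac{4Q^2}{q^2r^4}.
\end{equation}
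In all four theories $Z$ is a nondecreasing function of $h'$, so it is nonincreasing in $r$.

Now let $\mu$ be periodic in $x^i=(x,y)$. A static metric with a connected planar horizon can be written as
\begin{equation}\label{metric}
ds^2=N^2(-dt^2+b^2dz^2)+\gamma_{ij}\,dx^idx^j,\qquad 0<z<\infty,
\end{equation}
where all functions depend on $(z,x,y)$. The boundary is at $z=0$ and the horizon at $z=\infty$. We define
\begin{equation}
C^{ij}=Z\sqrt\gamma\,\gamma^{ij},\qquad P=\frac{Z\sqrt\gamma}{N^2},\qquad \zeta=e^{-4\pi Tz}.
\end{equation}
We impose the usual regularity conditions. The quantities $b$, $Z$, $C^{ij}$, $\zeta P$ and $A_t/\zeta$ are smooth in $(\zeta,x,y)$ for $0\le\zeta\le1$, the first four are positive, and $b=1$ at $\zeta=0$. These conditions describe a smooth conformal boundary and a smooth horizon of temperature $T>0$. For (\ref{hom}) we have $dz=-dr/f$, $b=1$ and $C^{ij}=Z\delta^{ij}$. Backreacted inhomogeneous examples with $Z=1$ are constructed numerically in \cite{DG1}. Our treatment of the charged currents never uses the Einstein equations, so it allows any amount of backreaction.

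Fix a root $\alpha$ such that $\alpha(\mu(x,y))>0$ everywhere, and put
\begin{equation}
\Phi=g\,\alpha(A_t).
\end{equation}
For $SU(2)$ this is $\Phi=gA^3_t$. For any group, we label the two real color directions belonging to $\pm\alpha$ by $1$ and $2$.

For a spatial one-form $Y$, with $Y_{zi}=\partial_zY_i-\partial_iY_z$ and $Y_{xy}=\partial_xY_y-\partial_yY_x$, we write
\begin{equation}
j^z(Y)=\frac PbY_z,\qquad j^i(Y)=b\,C^{ij}Y_j,\qquad \dv Y=\partial_zj^z+\partial_ij^i .
\end{equation}
We also use the bilinear pairings
\begin{align}
(X,Y)&=\int dz\,d^2x\,\big[X_zj^z(Y)+X_ij^i(Y)\big],\\
(dX,dY)&=\int dz\,d^2x\,\Big[\frac{C^{ij}}bX_{zi}Y_{zj}+\frac{bZ^2}PX_{xy}Y_{xy}\Big].
\end{align}
Here $\int d^2x$ is the average over a cell. The corresponding norms are $\|Y\|^2=(\bar Y,Y)$ and $\|dY\|^2=(d\bar Y,dY)$. The cell average on the horizon is denoted by $\av{\,\cdot\,}$.

The background Gauss law is
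\begin{equation}\label{gauss0}
\dv d\Phi=0,
\end{equation}
so $\Phi>0$ by the maximum principle. For large $c$ and small $\zeta$ we have $\dv d(\zeta+c\zeta^2)>0$. Comparison with this function shows that $\Phi/\zeta$ is also positive on the horizon. The horizon charge density is therefore positive,
\begin{equation}
\mathcal Q(x,y)=-\lim_{z\to\infty}P\,\partial_z\Phi>0 .
\end{equation}

We next examine stability against the perturbation $W=\delta A^1-i\,\delta A^2$. It carries charge $\alpha$ under the Cartan torus, so at linear order it mixes neither with the metric nor with other roots, and it leaves $Z$ unchanged. With $\mathcal D=\nabla-ig\alpha(A)$, its equation is
\begin{equation}\label{lin}
\mathcal D_\mu\big[Z(\mathcal D^\mu W^\nu-\mathcal D^\nu W^\mu)\big]+igZ\,\alpha(F^{\mu\nu})W_\mu=0 .
\end{equation}
For time dependence $e^{-i\omega t}$ we have $\mathcal D_t=-i\Omega$, where $\Omega=\omega+\Phi$. If $\omega=0$ or $\Im\omega>0$, then $\Omega\ne0$ outside the horizon and we can choose the gauge $W_t=0$. Eq.~(\ref{lin}) then states that
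\begin{equation}\label{form}
S_\omega(Y,W)\equiv(dY,dW)-(Y,\Omega^2W)
\end{equation}
vanishes for all test fields with $Y_i=0$ at $z=0$. Taking $Y$ to be a gradient gives the Gauss law $\dv(\Omega^2W)=0$. For $\Im\omega>0$ an ingoing wave decays as $e^{i\omega z}$, and the ingoing condition is $\|W\|+\|dW\|<\infty$.

Let $\mathcal H$ be the space of $Y$ with $\|dY\|+\|\Phi Y\|<\infty$ and $Y_i=0$ at $z=0$. Let $\mathcal G\subset\mathcal H$ consist of the gradients $d\lambda$ with $\lambda=0$ at $z=0$. Those $\lambda$ that vanish at large $z$ are dense in $\mathcal G$. To see this, first truncate $\lambda$ to a bounded function and then cut it off, using $P\Phi^2=O(\zeta)$. Let $\mathcal V$ be the orthogonal complement of $\mathcal G$ for the norm $\|\Phi\,\cdot\|$. Since $\Phi\propto g$, the background defines a critical coupling by
\begin{equation}\label{gc}
\frac g{g_c}=\sup_{0\ne V\in\mathcal V}\frac{\|\Phi V\|}{\|dV\|}.
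\end{equation}
Every $Y\in\mathcal H$ differs by a gradient from its radial-gauge form, for which
\begin{equation}\label{radial}
Y^{\rm rad}_z=0,\qquad Y^{\rm rad}_i=\int_0^zY_{zi}\,dz',\qquad \int d^2x\,|Y^{\rm rad}_i|^2\le{\rm const}\cdot z\,\|dY\|^2 .
\end{equation}
Orthogonality gives $\|\Phi V\|\le\|\Phi V^{\rm rad}\|$, and $\Phi$ decays exponentially in $z$. Hence $g_c>0$ for every background.

Let $\Im\omega>0$, and let $U\in\mathcal H$ satisfy $\|U\|<\infty$ and $\dv(\Omega^2U)=0$. Write $U=V+d\lambda$ with $V\in\mathcal V$. For any $\chi$ that vanishes at $z=0$ and at large $z$,
\begin{equation}
\Omega^2\,d\Big(\frac{\Phi\chi}\Omega\Big)=\Phi^2d\chi+\omega\,d(\Phi\chi),
\end{equation}
and Eq.~(\ref{gauss0}) gives
\begin{equation}\label{ground}
\|d(\Phi\chi)\|^2=\|\Phi\,d\chi\|^2+\big(d(\Phi|\chi|^2),d\Phi\big)=\|\Phi\,d\chi\|^2 .
\end{equation}
Testing the Gauss law with $\Phi\chi/\Omega$ thus yields $|(\Phi\,d\chi,\Phi U)|\le|\omega|\,\|\Phi\,d\chi\|\,\|U\|$. Letting $\chi\to\bar\lambda$, we find $\|\Phi\,d\lambda\|\le|\omega|\,\|U\|$. Since $\|\Phi U\|^2=\|\Phi V\|^2+\|\Phi\,d\lambda\|^2$, we obtain
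\begin{equation}\label{energy}
-\frac{\Im\big[\bar\omega S_\omega(\bar U,U)\big]}{\Im\omega}
=\|dU\|^2+|\omega|^2\|U\|^2-\|\Phi U\|^2
\ge\Big(1-\frac{g^2}{g_c^2}\Big)\|dU\|^2 .
\end{equation}
This is a canonical energy estimate in the spirit of \cite{HW}.

A growing mode has $S_\omega(\bar U,U)=0$. For $g<g_c$ this forces $dU=0$, and its field equation then gives $U=0$. So there is no growing mode in this charged sector. For $g>g_c$ the static energy $\|dV\|^2-\|\Phi V\|^2$ has a negative direction, which is the usual signal of $p$-wave condensation \cite{Gubser,GP}. In what follows, ``stable'' means $g<g_c$.

%--------------------------------------------------------------------------
\section{Transport Coefficients}\label{sec3}

We take a stable brane and apply a constant real source, $W_i=e_i$ at $z=0$. By the GKP-Witten prescription \cite{GKP,Witten,SS}, the Green's function is the boundary term of the on-shell action. For $\Im\omega>0$ and for $\omega=0$ this is
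\begin{equation}
G(\omega)=S_\omega(W,W).
\end{equation}
The real colors have $G^{(11)}(\omega)=G^{(22)}(\omega)=\frac12\big[G(\omega)+\overline{G(-\bar\omega)}\big]$. We take the DC limit by switching on the source adiabatically, with $\omega=i\ep$,
\begin{equation}\label{adiabatic}
\sigma(e)\equiv\sum_{i,j}\sigma^{(11)}_{ij}e_ie_j=\lim_{\ep\to0^+}\frac{\Re G(i\ep)-G(0)}\ep .
\end{equation}
This is the derivative in (\ref{kubo}), taken along the imaginary axis. The two agree whenever $G$ is analytic at $\omega=0$. We prove below that the limit (\ref{adiabatic}) exists.

At $\omega=i\ep$ we have $|\Omega|\ge\ep$, and the numbers $1$ and $-\Omega^2$ lie in a common sector of opening less than $\pi$. The Lax-Milgram lemma therefore gives a unique ingoing solution $W$. At $\omega=0$ the form $S_0$ is block diagonal on $\mathcal H=\mathcal V\oplus\mathcal G$. It is coercive on $\mathcal V$ and equals $-\|\Phi\,\cdot\|^2$ on $\mathcal G$. So there is a unique static response $W_0\in e+\mathcal H$. It is real, and
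\begin{equation}\label{static}
S_0(Y,W_0)=0\qquad\text{for all }Y\in\mathcal H .
\end{equation}

The static response is smooth on the horizon. Indeed, write $W_0=W^{\rm rad}+d\lambda$ and gauge away $d\lambda$, which produces $W_t=i\Phi\lambda$. By (\ref{ground}), the result is a finite-energy weak solution of (\ref{lin}) on the smooth Euclidean section. This equation is elliptic in Lorenz gauge, so the solution is smooth in that gauge. The transformation back to $W_t=0$ has parameter proportional to $W_t/\Phi$, which is smooth because $W_t=O(\zeta)$ and $\Phi/\zeta>0$. Thus $W_{0i}$ and $W_{0z}/\zeta$ are smooth functions of $(\zeta,x,y)$.

The limit $\omega\to0$ is not uniform in the layer $\Phi\sim|\omega|$ next to the horizon. To describe this layer we introduce a complex periodic function $\theta(x,y)$, determined on the horizon by
\begin{equation}\label{horizon}
\partial_i\big(C^{ij}E_j\big)=-i\mathcal Q\,\theta,\qquad E_j=W_{0j}+\partial_j\theta .
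\end{equation}
A solution of the homogeneous equation has $\av{\mathcal Q|\theta|^2}=0$ and so vanishes. By the Fredholm alternative, (\ref{horizon}) has a unique smooth solution. We extend $\theta$ into the bulk by multiplying it by a smooth function of $z$ that is zero near $z=0$ and one for $z\ge1$. We then set $E=W_0+d\theta$ in the bulk, and mark horizon values by the letter $h$.

For $\omega=i\ep$ we use the ansatz
\begin{equation}
X_0=e^{-\ep z}\Big[W_0+d\Big(\frac{\omega\theta}\Omega\Big)\Big].
\end{equation}
Note that $|\Omega|$ is bounded above and below by constant multiples of $\zeta+\ep$. The pointwise estimates below are uniform in $\ep$ and also hold for $x^i$ derivatives. We have
\begin{equation}\label{current}
\Omega^2X_0=e^{-\ep z}\big[\Phi^2W_0+\omega M+\omega^2E\big],\qquad M=\Phi(W_0+E)-\theta\,d\Phi .
\end{equation}
By (\ref{static}), (\ref{gauss0}) and (\ref{horizon}), the three terms satisfy
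\begin{align}
\dv(\Phi^2W_0)&=0, & j^z(\Phi^2W_0)&=O(\zeta^2),\nonumber\\
\dv M&=O(\zeta), & j^z(M)&=\mathcal Q\theta+O(\zeta),\\
\dv E&=-i\mathcal Q\theta+O(\zeta), & j^z(E)&=O(1).\nonumber
\end{align}
Now $\dv(e^{-\ep z}Y)=e^{-\ep z}[\dv Y-\ep j^z(Y)]$. The contributions $-\ep\omega\mathcal Q\theta$ and $-i\omega^2\mathcal Q\theta$ cancel, which is the purpose of (\ref{horizon}). What remains is
\begin{equation}
\dv(\Omega^2X_0)=e^{-\ep z}\,O(\ep\zeta+\ep^3).
\end{equation}
We remove it by correcting the radial component,
\begin{equation}
X=X_0+v\,dz,\qquad v=\frac b{P\Omega^2}\int_z^\infty\dv(\Omega^2X_0)\,dz'=O\Big(\frac{\ep\zeta}{\zeta+\ep}\Big).
\end{equation}
The field $X$ has finite norm and boundary value $e$, and it satisfies the Gauss law exactly.

We next estimate the error of $X$. Put $\delta=\ep\sqrt{\ln(1/\ep)}$. Since $\int\zeta^2(\zeta+\ep)^{-2}dz=O(\ln(1/\ep))$, differentiating $X$ and using (\ref{current}) gives
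\begin{align}
dX&=dW_0-\ep e^{-\ep z}\,dz\wedge E^h_i\,dx^i+R_1,\qquad\|R_1\|=O(\delta),\label{dX}\\
j^i(\Omega^2X)&=j^i(\Phi^2W_0)-\ep^2e^{-\ep z}C_h^{ij}E^h_j+O(\ep\zeta).
\end{align}
Take a smooth test field $Y\in\mathcal H$ that vanishes at large $z$. The current $j(\Omega^2X)$ is conserved and decays as $z\to\infty$, so we may replace $Y$ by $Y^{\rm rad}$ in $S_\omega(Y,X)$. With (\ref{radial}) we get
\begin{equation}\label{residual}
S_\omega(Y,X)=S_0(Y^{\rm rad},W_0)-\ep\int dz\,d^2x\,\partial_z\big(e^{-\ep z}Y^{\rm rad}_i\big)C^{ij}_hE^h_j+O(\delta)\|dY\| .
\end{equation}
The first term vanishes by (\ref{static}), and the second integrates to zero. By density, $S_\omega(Y,X)=O(\delta)\|dY\|$ for every $Y\in\mathcal H$ with $\|Y\|<\infty$.

The difference $U=W-X$ satisfies the Gauss law and $S_\omega(\bar U,U)=-S_\omega(\bar U,X)$. Eq.~(\ref{energy}) then gives $\|dU\|=O(\delta)$. Therefore
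\begin{equation}\label{GX}
G(i\ep)=S_\omega(X,W)=S_\omega(X,X)+S_\omega(U,X)=S_\omega(X,X)+O(\delta^2).
\end{equation}

It remains to evaluate the action of $X$. Applying (\ref{static}) to $Y=X-W_0$ gives the identity
\begin{equation}\label{three}
S_\omega(X,X)-G(0)=(dY,dY)-(\Omega X-\Phi W_0,\Omega X-\Phi W_0)-2\omega(X,\Phi W_0).
\end{equation}
By (\ref{dX}), the first term is $\frac\ep2\av{C^{ij}E_iE_j}+o(\ep)$. For the second term we write
\begin{equation}
\Omega X-\Phi W_0=\omega K+R_2,\qquad K=e^{-\ep z}\Big(E-\frac{\theta\,d\Phi}\Omega\Big),
\end{equation}
where $R_2=(e^{-\ep z}-1)\Phi W_0+\Omega v\,dz$. Here $\|R_2\|=O(\ep)$ and $\|K\|=O(\ep^{-1/2})$. Moreover,
\begin{equation}
(K,K)=\frac1{2\ep}\av{C^{ij}E_iE_j}+\int d^2x\,\mathcal Q\,\theta_h^2\int_0^\infty\frac{-\partial_z\Phi}{\Omega^2}\,dz+O\big(\ln(1/\ep)\big),
\end{equation}
and the radial integral equals $1/\omega+O(1)$. In the last term of (\ref{three}), the components of $X$ are uniformly bounded and tend to those of $W_0$, while $j(\Phi W_0)=O(\zeta)$. Dominated convergence applies. Collecting the three terms,
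\begin{equation}\label{slope}
\lim_{\ep\to0^+}\frac{G(i\ep)-G(0)}\ep=\av{C^{ij}E_iE_j-i\mathcal Q\theta^2}-2i\,(W_0,\Phi W_0).
\end{equation}
Multiplying (\ref{horizon}) by $\theta$ shows that the horizon term is $\av{C^{ij}W_{0i}E_j}$. Multiplying it by $\bar\theta$ shows that $\av{C^{ij}\partial_i\bar\theta\,E_j}$ is imaginary. The real part of (\ref{slope}) is thus
\begin{equation}\label{main}
\boxed{\;\sigma(e)=\av{Z\sqrt\gamma\,\gamma^{ij}\,(W_{0i}+\partial_i\bar\theta)(W_{0j}+\partial_j\theta)}\;}
\end{equation}
This is the conductivity of the charged colors on any stable brane (\ref{metric}) with $\alpha(\mu)>0$. Setting $W_0=e$ and $\mathcal Q=0$ gives the known horizon formula for a neutral current \cite{DG2,ILN}. The non-abelian interaction changes the source on its way to the horizon, and it adds the right-hand side of (\ref{horizon}).

For any real nonzero $J^i(x,y)$ with $\partial_iJ^i=0$ we have $\av{J^iE_i}=\av{J^iW_{0i}}$. We also found that $\sigma(e)=\Re\av{C^{ij}W_{0i}E_j}$. The Cauchy-Schwarz inequality, applied to each relation, gives bounds that do not involve $\theta$,
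\begin{equation}\label{thomson}
\frac{\av{J^iW_{0i}}^2}{\av{(C^{-1})_{ij}J^iJ^j}}\le\sigma(e)\le\av{C^{ij}W_{0i}W_{0j}} .
\end{equation}
The lower one is the counterpart of the Thomson principle used in \cite{GLSS}.

We now consider striped branes, for which the background is independent of $y$ and $\gamma_{xy}=0$. The reflection $y\to-y$ gives $\sigma^{(11)}_{xy}=0$. By uniqueness, $W_0$ is independent of $y$ and has the parity of its source. We will show that stability forces the bulk to amplify the source in both directions.

For $e=dy$ we have $W_0=u(z,x)\,dy$ and $\theta=0$. The field $V=\min(u-1,0)\,dy$ belongs to $\mathcal V$. Since $V_y\le0$, Eq.~(\ref{static}) gives
\begin{equation}
0=S_0(V,W_0)=S_0(V,V)-(\Phi V,\Phi\,dy)\ge\Big(1-\frac{g^2}{g_c^2}\Big)\|dV\|^2 .
\end{equation}
So $V=0$ and $u\ge1$. The field equation now reads
\begin{equation}
\partial_z\Big(\frac{C^{yy}}b\partial_zu\Big)+\partial_x\Big(\frac{bZ^2}P\partial_xu\Big)=-b\,C^{yy}\Phi^2u<0 .
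\end{equation}
After division by $\zeta$, the left side is a regular elliptic operator on the Euclidean section, where the horizon consists of interior points. The strong maximum principle gives $u>1$ on the horizon. Hence
\begin{equation}\label{yy}
\sigma^{(11)}_{yy}=\av{C^{yy}u^2}>\av{C^{yy}} .
\end{equation}

For $e=dx$ the response has both $z$ and $x$ components, and we work with its magnetic field $B=C^{xx}(W_0)_{zx}/b=O(\zeta)$. Eq.~(\ref{static}) becomes
\begin{equation}\label{ampere}
\partial_zB=-j^x(\Phi^2W_0),\qquad\partial_xB=j^z(\Phi^2W_0).
\end{equation}
Let $B_-=\min(B,0)$. Let $W_-$ equal $W_0$ where $B<0$ and vanish elsewhere. For bounded $Y$, integration by parts gives
\begin{equation}\label{parts}
\int dz\,d^2x\,B_-Y_{zx}=(\Phi W_-,\Phi Y)+\int_{z=0}d^2x\,|B_-|\,Y_x .
\end{equation}
In particular, $W_-$ is orthogonal to a dense subset of $\mathcal G$, so (\ref{parts}) remains true when any element of $\mathcal G$ is added to $Y$. Taking $Y=W_0$, we find
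\begin{equation}
I\equiv\int dz\,d^2x\,\frac{b}{C^{xx}}B_-^2\ge\|\Phi W_-\|^2 .
\end{equation}
Next let $V$ be the projection onto $\mathcal V$ of the bounded field $\big(\int_0^zbB_-/C^{xx}\,dz'\big)dx$. Then $\|dV\|^2=I$, and taking $Y=V$ gives
\begin{equation}
I=(\Phi W_-,\Phi V)\le\sqrt I\;\frac g{g_c}\|dV\|=\frac g{g_c}\,I .
\end{equation}
Thus $I=0$ and $B\ge0$ everywhere. By (\ref{ampere}), $B$ is not identically zero, so
\begin{equation}
\av{W_{0x}}=1+\int dz\,d^2x\,\frac{bB}{C^{xx}}>1 .
\end{equation}
The lower bound (\ref{thomson}) with $J^i=(1,0)$ now gives
\begin{equation}\label{xx}
\sigma^{(11)}_{xx}>\frac1{\av{1/C^{xx}}} .
\end{equation}
Finally, $C^{xx}C^{yy}=Z^2$. Multiplying (\ref{yy}) and (\ref{xx}), we obtain
\begin{equation}\label{bound}
\boxed{\;\sigma^{(11)}_{xx}\,\sigma^{(11)}_{yy}>\frac{\av{C^{yy}}}{\av{C^{yy}/Z^2}}\ge\Big(\min_{\rm horizon}Z\Big)^2\;}
\end{equation}
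for every stable striped brane with $\alpha(\mu)>0$. The right side is at least one in the theories (\ref{models}) and in ordinary Yang-Mills theory.

We now apply these results to the homogeneous brane (\ref{hom}). The charged field obeys
\begin{equation}\label{ode}
(ZfW_x')'+\frac Zf(\omega+gh)^2W_x=0,\qquad G(\omega)=\frac{ZfW_x'}{W_x}\Big|_{r\to\infty}.
\end{equation}
For real $\omega$, the flux $\Im(Zf\bar W_xW_x')=-\omega Z_h|W_x(r_h)|^2$ is independent of $r$. Let $\psi$ be the regular static solution with $\psi(r_h)=1$. The real-frequency limit (\ref{kubo}) is then $Z_h/\psi(\infty)^2$, in agreement with (\ref{main}).

To find $\psi(\infty)$, put $\tau=\int_r^\infty dr/(Zf)$ and introduce the positive measure $dm=Z^2h^2d\tau$. The static equation becomes
\begin{equation}
\psi(\tau)=1-g^2\int_\tau^\infty(\tau'-\tau)\,\psi(\tau')\,dm(\tau').
\end{equation}
Iterating it, the boundary value is
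\begin{equation}\label{series}
\psi\big|_{r=\infty}=1+\sum_{n\ge1}(-g^2)^n\int_{\tau_1<\dots<\tau_n}\tau_1(\tau_2-\tau_1)\cdots(\tau_n-\tau_{n-1})\,dm_1\cdots dm_n .
\end{equation}
The integrand is $\det[\min(\tau_i,\tau_j)]$. So (\ref{series}) is the Fredholm determinant of the positive kernel $\min(\tau,\tau')$, whose trace $c_1=\int\tau\,dm$ is finite. It therefore equals $\prod_n(1-g^2/g_n^2)$, where $g_n^{-2}$ are the eigenvalues of the kernel \cite{Simon}. The numbers $g_1<g_2<\cdots$ are the couplings at which a homogeneous static mode becomes normalizable.

Applying the lowest-eigenvalue inequality to $V^{\rm rad}$ at each $(x,y)$ gives $\|\Phi V\|\le(g/g_1)\|dV\|$ for all $V\in\mathcal V$. Equality holds for the lowest homogeneous mode, so $g_c=g_1$. For $g<g_c$ we conclude that
\begin{equation}\label{product}
\sigma^{(11)}=\sigma^{(22)}=Z_h\prod_{n\ge1}\Big(1-\frac{g^2}{g_n^2}\Big)^{-2}>Z_h\,e^{2c_1g^2}>1,
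\end{equation}
where $Z_h=e^{w(r_h)/2}$ in the exponential theory. This replaces the value zero given in \cite{SR}. The conductivity increases with $g$ and diverges as $(g_c-g)^{-2}$. It tends to $Z_h$ as $g\to0$, so the constant in (\ref{bound}) is optimal.

For completeness, we give $\sigma^{(33)}$ by the known zero-mode method \cite{Jain,DGH}. The field $\delta A^3_x$ couples to $\delta g_{tx}$, and eliminating the latter gives
\begin{equation}
\big(Zf\,\delta A_x^{3\,\prime}\big)'+\Big(\frac{Z\omega^2}f-\frac{4Q^2}{r^4}\Big)\delta A^3_x=0 .
\end{equation}
By (\ref{homeq}), the regular static solution is $r^4(f/r^2)'=4\pi Tr_h^2+4Qh$. Flux conservation then gives
\begin{equation}
\sigma^{(33)}=Z_h\Big(1+\frac{Q\mu}{\pi Tr_h^2}\Big)^{-2}.
\end{equation}
The second factor is absent if the metric is held fixed, as in \cite{SR}. The result $\eta/s=1/4\pi$ of that paper is unaffected.

The charged currents have a second distinguished frequency, $\omega=-g\mu$, at which a uniform charged density precesses. It controls color diffusion. Take momentum $k$ along $x$ and let $B=Zf(W_x'-ikW_r)$. The equations following from (\ref{form}) are
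\begin{equation}
B'=-\frac{Z\Omega^2}fW_x,\qquad W_x'=\frac B{Zf}-\frac{k^2l^2B}{Zr^2\Omega^2}.
\end{equation}
The last term is singular at the boundary when $\omega=-g\mu$. We remove the singularity by using $\Omega'=gQ/(Zr^2)$. With $\kappa=k^2l^2/(gQ)$ and $a=W_x-\kappa B/\Omega$, we get
\begin{equation}
a'=\frac B{Zf}+\frac{\kappa Z}f(\Omega a+\kappa B),\qquad B'=-\frac{Z\Omega}f(\Omega a+\kappa B).
\end{equation}
This system is polynomial in $\omega$ and $\kappa$, and its horizon exponents are $\pm i\omega/4\pi T$. Its ingoing solution is therefore analytic near $(\omega,\kappa)=(-g\mu,0)$. At that point $a$ solves (\ref{ode}), and $a(\infty)\ne0$ because the flux is nonzero.

A quasinormal mode has no boundary electric field, so $(\omega+g\mu)a+\kappa B=0$ at $r=\infty$. The implicit function theorem gives
\begin{equation}\label{diffusion}
\omega=-g\mu-iDk^2+O(k^4),\qquad D=\frac\mu\rho\,\sigma_D,\qquad\sigma_D=\frac{G(-g\mu)}{ig\mu},
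\end{equation}
where $\rho=Q/l^2$ is the charge density. This Einstein relation is exact in $\mu$. In general $\sigma_D$ is complex, as in the Leggett-Rice effect for transverse spin diffusion \cite{LR}.

To bound $\sigma_D$ we use the Sonin-P\'olya monotonicity argument \cite{Szego}. At $\omega=-g\mu$, the function $Z^2\Omega^2=g^2Z^2(\mu-h)^2$ is strictly decreasing in $r$. Any real solution $\beta$ of (\ref{ode}) therefore satisfies
\begin{equation}
\big[(Zf\beta')^2+Z^2\Omega^2\beta^2\big]'=(Z^2\Omega^2)'\,\beta^2\le0 .
\end{equation}
Choose the phase of $a$ so that $B(\infty)$ is real, and take $\beta=\Re a$. The bracket equals $\omega^2Z_h^2|a(r_h)|^2$ on the horizon and $|B(\infty)|^2$ on the boundary, and the boundary value is strictly smaller. Since $1/\sigma_D=-i\omega a(\infty)/B(\infty)$, flux conservation gives
\begin{equation}\label{reverse}
\Re\frac1{\sigma_D}=\frac{\omega^2Z_h|a(r_h)|^2}{|B(\infty)|^2}>\frac1{Z_h}.
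\end{equation}
Hence $\Re D>0$ and $|D|<Z_h\mu/\rho$ at every nonzero density. Together with (\ref{product}), every stable homogeneous brane of the four theories obeys
\begin{equation}\label{order}
\boxed{\;|\sigma_D|<Z_h<\sigma^{(11)}\;}
\end{equation}

%--------------------------------------------------------------------------
\section{Conclusion}

\noindent We derived the DC conductivity (\ref{main}) of the charged color currents on stable inhomogeneous black branes, for any compact gauge group. It is determined by the static bulk response and one linear equation on the horizon. On a striped brane, stability implies that the bulk amplifies the source. This gives the optimal bound (\ref{bound}), which extends the abelian conductivity bound to the charged colors at any lattice strength.

On the homogeneous exponential brane, $\sigma^{(11)}$ and $\sigma^{(22)}$ exceed $e^{w(r_h)/2}$ and diverge at the $p$-wave threshold. The conductivity that enters the color diffusion constant is smaller in modulus than the same horizon value. In ordinary Einstein-Yang-Mills theory, the Kubo conductivity of the charged colors thus satisfies $\sigma\ge1$, while the diffusive one has modulus below one at every nonzero density.

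For a modulation in both spatial directions we have proved (\ref{main}) and (\ref{thomson}), but not the analogue of (\ref{bound}), because our positivity argument uses the translation symmetry along the stripes. That case remains open, as do chemical potentials that change sign and branes with a $p$-wave condensate.

\vspace{1cm}
\noindent{\large\bf Data Availability statement}\\[2mm]
This work is analytic and uses no data.

\end{document}
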